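\documentclass{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{algpseudocode,algorithm}

\newcommand{\W}{\mathcal{W}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\pre}[1]{{}^\bullet #1}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\Me}{\mathit{Me}}
\newenvironment{proofsketch}{\par\smallskip\noindent\emph{Proof Sketch.} }{\par\smallskip}

\begin{document}
\title{Optimal Reduction of Free Choice Colored Workflow Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Esparza and Hoffmann proved that three rules (merge, iteration, shortcut) summarize every sound free choice colored workflow net in polynomially many steps. We determine the optimal worst-case number of steps, up to a constant factor, for all numbers of clusters and transitions. For $n$ clusters and $n+k-2$ transitions it is $\Theta(nk+\min(n,k)^3)$ as long as $k\le 2^{(1-\varepsilon)n}$, and we also give the formula for larger $k$. The lower bounds hold for every strategy, and are already cubic for nets with $\Oh(n)$ arcs. We then show that the cubic cost is due to the rules and not to the problem: the summary can be computed with $\Oh(nk+n^2\sqrt{k\log n})$ unions, compositions and stars.
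\end{abstract}

\section{Introduction}

Workflow nets \cite{aalst} are a standard Petri net model of business processes. In a colored workflow net the tokens carry data, and the net defines a relation between initial and final values, its \emph{summary}. One way to compute the summary without exploring the state space is \emph{reduction}: local rules simplify the net until a single transition remains.

Esparza and Hoffmann \cite{EH} gave three such rules and proved that they completely reduce every sound free choice net. For a net with clusters $C$ and transitions $T$, their main theorem bounds the number of shortcuts by $\Oh(|C|^4|T|)$ and the number of merges by $\Oh(|C|^4+|C|^2|T|)$. Desel, Esparza and Hoffmann \cite{DEH} later found a cubic strategy for the closely related deterministic negotiations; in our notation it takes $\Oh(|C|^3+|C||T|)$ steps. This is the best bound we know of, and we know of no matching lower bound.

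Two questions remain. The first is how many rule applications are really needed. The rules can be interleaved far more freely than the steps of state elimination, so one may hope for $\Oh(|C||T|)$, which would be quadratic for sparse nets. The second is whether some other method computes the summary with fewer operations on relations than the rules do. In this paper we answer both. Let
\[ n=|C|,\qquad k=|T|-|C|+2,\qquad h=\min(n,k). \]
The parameter $k$ measures the amount of choice; a net without choices has $k=1$.

First, we give a procedure that uses at most $(n-2)\min(|T|,2k-1)$ shortcuts, and at most $k-1+h^3/3$ merges and iterations. This refines the cubic bound, and is of smaller order when there are few choices.

Second, we prove that no strategy does better, up to a constant factor, as long as $k\le 2^{(1-\varepsilon)n}$. In particular, some nets with $\Oh(n)$ arcs require $\Omega(n^3)$ rule applications. For dense nets even the constant $1/3$ is optimal. When $k$ approaches $2^n$ the number of shortcuts per transition drops, and we determine it in that range too (Theorem~\ref{thm:exact}).

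Finally, we go below the cubic bound by leaving the rules. The summary can be computed with $\Oh(nk+h^2\sqrt{k\log n})$ operations of the kind the rules perform. For $|T|=\Oh(|C|)$ this is $\Oh(n^{5/2}\sqrt{\log n})$.

\paragraph{Other related work.} The idea of treating clusters in the order of the number of threads they involve comes from \cite{DEH} and from the decomposition theorem of Esparza, Muscholl and Walukiewicz \cite{EMW}. Our Lemma~\ref{lem:unique} is a variant of the uniqueness results behind that theorem and of van der Aalst's lucency theorem \cite{lucent}; we give a direct proof. The rules are extended to probabilistic nets in \cite{EHS}.

On nets without concurrency the rules resemble row operations. Klyuev and Kokovkin-Shcherbak \cite{KK} proved an $n^3/3$ lower bound for solving dense linear systems by such operations. Lipton, Rose and Tarjan \cite{LRT} showed that for sparse graphs without small separators every \emph{elimination order} is expensive; we have to handle arbitrary sequences of rules. Our argument borrows the idea of pairwise touching connected sets from Seymour and Thomas \cite{ST}, and uses expanding graphs in the sense of Pippenger \cite{Pip}. Regular expressions for the walks of a graph can be exponentially large \cite{GH}; the programs of Section~\ref{sec:beyond} share subexpressions.

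The paper is organized as follows. Sections~\ref{sec:nets} and~\ref{sec:rules} recall the model and the rules. Section~\ref{sec:procedure} gives the procedure and Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:beyond} contains the subcubic method, and Section~\ref{sec:conclusion} concludes. Complete proofs are in the appendix. We write $\log$ for $\log_2$.

\section{Workflow Nets and Colored Workflow Nets}
\label{sec:nets}

We use the definitions of \cite{EH}.

\begin{definition}[Workflow net, soundness]
A \emph{workflow net} (WF net) is a Petri net with places $P$, transitions $T$, unweighted arcs, a place $i$ without incoming arcs and a place $o\neq i$ without outgoing arcs, such that every node lies on a path from $i$ to $o$. A \emph{run} is a firing sequence starting with a single token on $i$. It is \emph{complete} if it ends with a single token on $o$ and none elsewhere. The net is \emph{sound} if every run extends to a complete run and every transition occurs in a run.
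\end{definition}

The preset and postset of a node $x$ are $\pre{x}$ and $x^\bullet$. A marking is \emph{reachable} if a run leads to it. We identify a set of places with the marking that puts one token on each of them.

\begin{definition}[Colored WF net]
A \emph{colored WF net} (CWF net) is a WF net with a nonempty color set for each place and a \emph{transformer} $\lambda(t)$ for each transition $t$. The transformer is a left-total relation between the color tuples of $\pre{t}$ and those of $t^\bullet$, and relates the colors that $t$ consumes to the colors it produces. The \emph{summary} consists of the pairs $(a,b)$ such that a complete run turns a token of color $a$ on $i$ into a token of color $b$ on $o$.
\end{definition}

By left-totality, colors have no influence on which transitions are enabled.

\subsection{Free choice Workflow Nets}

\begin{definition}[Free choice, clusters]
A WF net is \emph{free choice} (FC) if the presets of any two transitions are equal or disjoint. A \emph{cluster} of such a net consists of the preset of a transition and all transitions with that preset; in addition, $\{o\}$ is a cluster. The cluster of a node $x$ is $[x]$, and $\deg c$ is the number of transitions of the cluster $c$. We call $c$ \emph{deterministic} if $\deg c=1$ and a \emph{choice cluster} if $\deg c\ge2$.
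\end{definition}

When a cluster is used as a marking or a postset, we mean its set of places. A marking \emph{enables} a cluster $c\ne[o]$ if it marks all places of $c$. Observe that
\[ k=1+\sum_{c\neq[o]}(\deg c-1). \]

We need two classical results. If a WF net is sound, then adding a transition from $o$ to $i$ gives a live and bounded net \cite{aalst}. A live and bounded free choice net is covered by S-components \cite{DE}. An S-component holds a constant number of tokens, which by liveness is not zero, so here it contains $i$ and holds exactly one token. Counting the S-components that contain each place, we obtain:

\begin{proposition}
\label{prop:weights}
A sound FC WF net is \emph{safe}, i.e., no reachable marking puts two tokens on a place. It has \emph{weights}, i.e., numbers $w(p)>0$ for $p\in P$ such that $w(\pre{t})=w(t^\bullet)$ for all $t\in T$, where $w(X)=\sum_{p\in X}w(p)$.
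\end{proposition}

\section{Reduction rules}
\label{sec:rules}

We recall the rules of \cite{EH} for FC-CWF nets. A transition $t$ \emph{unconditionally enables} a cluster $c$ if the marking $t^\bullet$ enables $c$. Composition of transformers is written $\cdot$ and passes on unchanged the tokens that the second transformer does not consume.

\begin{definition}[Merge rule]\\
\textbf{Guard:} $t_1\neq t_2$ have the same preset and the same postset.\\
\textbf{Action:} Replace them by one transition with transformer $\lambda(t_1)\cup\lambda(t_2)$.
\end{definition}

\begin{definition}[Iteration rule]\\
\textbf{Guard:} $t$ is a \emph{self-loop}, i.e., $t^\bullet=\pre{t}$.\\
\textbf{Action:} Remove $t$, and give every other transition $t'$ of $[t]$ the transformer $\lambda(t)^*\cdot\lambda(t')$.
\end{definition}

\begin{definition}[Shortcut rule]\\
\textbf{Guard:} $t$ unconditionally enables a cluster $c\notin\{[o],[t]\}$, and $t^\bullet\setminus c$ is disjoint from $u^\bullet$ for every transition $u$ of $c$.\\
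\textbf{Action:} Replace $t$ by transitions $t_u$, one for each transition $u$ of $c$, with preset $\pre{t}$, postset $(t^\bullet\setminus c)\cup u^\bullet$ and transformer $\lambda(t)\cdot\lambda(u)$. If now no place of $c$ has an incoming arc, remove $c$.
\end{definition}

We say that $t$ is shortcut \emph{through} $c$. The \emph{degree} of the shortcut is $\deg c$, and the shortcut is \emph{removing} if $c$ is removed. A \emph{complete reduction} is a sequence of rule applications that leaves only $i$, $o$ and one transition between them.

The disjointness condition is not stated in \cite{EH}. It always holds in sound nets, but it is needed for unsound ones: without it, one shortcut makes the unsound net with transitions $i\to\{p,q\}$, $p\to q$, $q\to o$ sound. For this reason the appendix repeats the correctness argument of \cite{EH} in the form we use.

\begin{proposition}
\label{prop:correct}
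Let $\W$ be an FC-CWF net. If $\W$ is sound, then the disjointness condition follows from the rest of the guard, and every rule application yields a sound FC-CWF net with the same summary. If a rule application yields a sound CWF net, then $\W$ is sound.
\end{proposition}

The following identity is used for both the upper and the lower bounds.

\begin{lemma}
\label{lem:count}
A complete reduction of a sound FC-CWF net contains exactly $n-2$ removing shortcuts. If its other shortcuts have degrees $d_1,d_2,\ldots$, then the number of merges and iterations is $k-1+\sum_j(d_j-1)$.
\end{lemma}

\section{Reduction Procedure}
\label{sec:procedure}

By Lemma~\ref{lem:count}, shortcuts through deterministic clusters cause no additional merges. The procedure therefore makes clusters deterministic, starting with the lightest ones. It rests on two lemmas.

\begin{lemma}
\label{lem:unique}
Let $c\ne[o]$ be a cluster of a sound FC WF net. Two markings that are reachable from the marking $c$ and enable the same clusters are equal.
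\end{lemma}
\begin{proofsketch}
We resolve all choices at random and compare the expected numbers of firings after the two markings. Their difference satisfies a maximum principle, which forces it to vanish.
\end{proofsketch}

\begin{lemma}
\label{lem:once}
In a sound FC WF net, a firing sequence that starts at a reachable marking and uses only deterministic clusters contains no transition twice.
\end{lemma}

\begin{definition}[Levels]
Fix weights $w$. Group the choice clusters other than $[i]$ by weight, and sort the groups by increasing weight. The \emph{levels} are these groups, followed by $\{[i]\}$.
\end{definition}

The procedure is Algorithm~\ref{alg:main}. A transition \emph{from $c$ to $d$} has preset $c$ and postset exactly $d$. Instructions that refer to a missing transition or to a removed cluster are skipped.

\begin{algorithm}[t]
\caption{Reduction procedure for an FC-CWF net}
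\label{alg:main}
\begin{algorithmic}[1]
\State compute weights by linear programming, and the levels
\For{each level $L=\{c_1,\ldots,c_s\}$, in order}
\State $D\gets$ the deterministic clusters of the current net, except $[i]$
\While{a transition $t$ of $L$ unconditionally enables some $d\in D$} \Comment{Phase 1}
\State shortcut $t$ through $d$
\EndWhile
\State merge exhaustively in $L$
\For{$j=1,\ldots,s$} \Comment{Phase 2}
\State apply the iteration rule to the self-loop of $c_j$
\State for all $l>j$, shortcut the transition from $c_l$ to $c_j$
\State merge exhaustively in $L$
\EndFor
\For{$j=s,\ldots,1$} \Comment{Phase 3}
\State for all $l<j$, shortcut the transition from $c_l$ to $c_j$
\State merge exhaustively in $L$
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:upper}
Algorithm~\ref{alg:main} completely reduces every sound FC-CWF net. It uses at most $(n-2)\min(|T|,2k-1)$ shortcuts and at most $k-1+h^3/3$ merges and iterations, of which at most $h$ are iterations. Unsound FC-CWF nets are recognized within the same bounds. Apart from the operations on transformers, the running time is polynomial.
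\end{theorem}
\begin{proofsketch}
Call a transition an \emph{exit} if it unconditionally enables no cluster. After Phase~1, every transition of $L$ leads to a cluster of $L$ or is an exit. By Lemma~\ref{lem:unique}, all exits of a cluster can be merged. So $L$ behaves like a finite automaton, and Phases~2 and~3 leave one transition in each of its clusters.
\end{proofsketch}

\subsection{Summarizing an example}

Consider the net with transitions
\[ t_1\colon i\to\{p,q\},\quad t_2,t_3\colon p\to r,\quad t_4\colon\{r,q\}\to\{p,q\},\quad t_5\colon\{r,q\}\to o. \]
Give $i$ and $o$ weight $2$ and the other places weight $1$. The levels are $\{[p]\}$, $\{[r]\}$ and $\{[i]\}$. In the first, $t_2$ and $t_3$ are merged, giving the transformer $\mu=\lambda(t_2)\cup\lambda(t_3)$. In the second, $t_4$ is shortcut through $[p]$ and the resulting self-loop is removed. In the third, two shortcuts yield the summary $\lambda(t_1)\cdot\mu\cdot(\lambda(t_4)\cdot\mu)^*\cdot\lambda(t_5)$.

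\section{Lower Bounds}
\label{sec:lower}

For a sound FC-CWF net, consider the least number of shortcuts in a complete reduction. Let $\Sh(n,k)$ be its maximum over all nets with parameters $n$ and $k$. Define $\Me(n,k)$ in the same way for the number of merges and iterations together.

For a connected undirected graph $G=(V,E_G)$, let $\W_G$ be the net with places $V\cup\{i,o\}$, transitions $u\to v$ and $v\to u$ for each edge $\{u,v\}$, and transitions $i\to v_0$ and $v_0\to o$ for some $v_0\in V$. It is sound and free choice. Our hard graphs come from the following standard construction, which is also the main tool of Section~\ref{sec:beyond}.

\begin{definition}[Expanding set]
A set $E\subseteq V\times V$ is \emph{$\ell$-expanding} if it meets $A\times B$ for all $A,B\subseteq V$ with $|A|=|B|=\ell$.
\end{definition}

\begin{lemma}
\label{lem:expanding}
Let $1\le\ell\le s=|V|$. A set of $q$ independent uniformly random pairs fails to be $\ell$-expanding with probability at most $(es/\ell)^{2\ell}e^{-q\ell^2/s^2}$.
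\end{lemma}

\begin{lemma}
\label{lem:cubic}
Let $a\ge2$, and let $G$ be a connected graph on $20a$ vertices in which any two disjoint sets of $a$ vertices are joined by an edge. Every complete reduction of $\W_G$ contains at least $a^2-20a$ shortcuts of degree greater than $a$.
\end{lemma}
\begin{proofsketch}
A large connected set of places dies when one of its places loses its last successor in the set. From then on this place has a successor in every large set that is still alive, and it passes this property on along shortcuts. We find a moment at which $a$ disjoint paths lead to such places, from places that will later kill very large sets. Before they can do so, each path has to pay for its own shortcuts of high degree, about $a$ on average.
\end{proofsketch}

\begin{theorem}
\label{thm:merges}
For all $n,k\ge2$ we have $\Me(n,k)=\Theta(h^3+k)$. If $G$ is a complete graph, then every complete reduction of $\W_G$ contains at least $n^3/3-\Oh(n^2)$ merges and iterations.
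\end{theorem}

\subsection{Extension to shortcuts and to the whole range}

The cubic bound does not use concurrency. With concurrency, a cluster can have many transitions whose postsets are far apart, and each of them must be shortcut many times before it can be merged. How far apart they can be is a question about codes. Let
\[ \kappa=\min(k,2^{n-1}),\qquad \Delta=n-\log\kappa,\qquad \delta=\left\lceil\frac{\Delta}{\log(2n/\Delta)}\right\rceil. \]

\begin{theorem}
\label{thm:exact}
For all $n\ge3$ and $k\ge1$ we have $\Sh(n,k)=\Theta(\kappa\delta)$. One procedure attains this bound together with the bound of Theorem~\ref{thm:upper} on merges and iterations. Hence the optimal worst-case number of rule applications is
\[ \Theta(\kappa\delta+h^3+k). \]
For fixed $\varepsilon>0$ and $k\le2^{(1-\varepsilon)n}$, this is $\Theta(nk+h^3)$, and $\Sh(n,k)=\Theta(nk)$.
\end{theorem}

\section{Summarizing below the Cubic Bound}
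\label{sec:beyond}

A \emph{straight-line program} starts from the transformers of the net and identity relations. Each instruction forms the union or the composition of two earlier values, or the star of one. A complete reduction gives such a program for the summary, with at least one instruction per rule application. By Theorem~\ref{thm:merges}, these programs can have length $\Omega(n^3)$ for $k=\Oh(n)$, whatever the strategy.

\begin{theorem}
\label{thm:subcubic}
The summary of every sound FC-CWF net is computed by a straight-line program of length $\Oh(nk+h^2\sqrt{k\log n})$ that depends only on the underlying WF net. A randomized polynomial-time algorithm outputs such a program with probability at least $1-1/n$.
\end{theorem}
\begin{proofsketch}
Only Phases~2 and~3 have to be replaced. Kleene's algorithm stores a set of walks for every pair of vertices. We store one only for the pairs $(v,v)$ and the pairs of an $\ell$-expanding set. After erasing its cycles, a walk is either short, or it passes through a stored pair within $\ell$ steps of its two ends. So the missing entries can be recovered when they are needed.
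\end{proofsketch}

\section{Conclusion}
\label{sec:conclusion}

We have determined the worst-case number of applications of the merge, iteration and shortcut rules needed to summarize a sound free choice net, for all numbers of clusters and transitions. The rules need a cubic number of steps even on sparse nets, although the summary of such nets can be computed with $\Oh(n^{5/2}\sqrt{\log n})$ operations.

We do not know whether the exponent $5/2$ is optimal for straight-line programs. Also, Theorem~\ref{thm:subcubic} produces the same run in several ways and relies on the idempotence of union. It therefore does not carry over as it stands to the expected rewards of \cite{EHS}.

\appendix
\section{Appendix}

\subsection{Proofs of Section \ref{sec:rules}}

\begin{proof}[of Proposition~\ref{prop:correct}]
An FC WF net is sound as soon as every run extends to a complete run. Indeed, if a place $p\neq o$ can be marked, then its cluster fires in a completion, so all transitions of $p^\bullet$ can be enabled; now use induction along the paths from $i$.

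Merges and iterations do not change the reachability relation between uncolored markings, and merges clearly preserve the summary. Let $t$ be a self-loop of a sound net. In a complete run, every occurrence of $t$ is followed by an occurrence of another transition of $[t]$, and by safety no transition outside $[t]$ touches the places of $[t]$ before the first such occurrence. So the occurrences of $t$ can be postponed until just before it. Hence the iteration rule yields a sound net with the same summary.

Now let $t$ unconditionally enable $c$. If the disjointness condition fails for $u$, then firing $t\,u$ puts two tokens on a place, so $\W$ is unsound. Assume that it holds, and let $\W'$ be the result of the shortcut. The cluster $c$ is only removed if it cannot be marked, so its removal does not affect the runs.

Replacing each $t_u$ by $t\,u$ \emph{expands} a run of $\W'$ to a run of $\W$ with the same effect. Conversely, scan a run $\sigma$ of $\W$ from left to right. At each occurrence of $t$, move the next occurrence of a transition of $c$ directly behind it; if there is none, first append one to $\sigma$. This gives a run, because only transitions of $c$ consume tokens from $c$. If $\W$ is safe, every transition still consumes the same tokens, so colors are respected. Thus an extension of $\sigma$ can be reordered into the expansion of a run of $\W'$. Nothing is appended if $\sigma$ is complete, and a prefix that is already an expansion stays unchanged. It follows that all runs of $\W$ can be completed if and only if all runs of $\W'$ can, and that the summaries agree if $\W$ is sound.

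It remains to check that $\W'$ is a WF net if $\W$ is sound. By the above, all its transitions outside $c$ occur in complete runs. If $c$ is not removed, one of its places has an input transition outside $c$ (if $u\in c$ is an input transition, so is $t_u$), and so the transitions of $c$ occur in complete runs as well. Following the tokens of these runs shows that every node lies on a path from $i$ to $o$. No rule creates a new preset, so the net remains free choice. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:count}]
Only removing shortcuts change the number of clusters, which drops from $n$ to $2$. A removing shortcut, a merge and an iteration each decrease the number of transitions by one. Any other shortcut of degree $d$ increases it by $d-1$. One transition remains, so the number of merges and iterations is $|T|-1-(n-2)+\sum_j(d_j-1)$. \qed
\end{proof}

\subsection{Proofs of Section \ref{sec:procedure}}

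\begin{proof}[of Lemma~\ref{lem:unique}]
Let $N_1,N_2$ be the two markings. By soundness $c+R$ is reachable for some marking $R$. So $M_1=N_1+R$ and $M_2=N_2+R$ are reachable, and $N_1,N_2$ take values in $\{0,1\}$.

Starting at a reachable marking $M$, repeatedly choose an enabled cluster uniformly at random and fire a uniformly random transition of it. This Markov chain is finite, and the final marking is reachable from each state. Hence the expected number $x_M(d)$ of firings of each cluster $d\neq[o]$ is finite, and each transition of $d$ fires $x_M(d)/\deg d$ times in expectation. Counting the tokens on any place $p$ of $d$ gives
\begin{equation}
\label{eq:flow}
x_M(d)=M(p)+\sum_{t\in\pre{p}}\frac{x_M([t])}{\deg[t]}.
\end{equation}
For $p=o$ the same holds with $1$ on the left. Let $M_0$ be the initial marking, $x=x_{M_0}$ and $z=x_{M_1}-x_{M_2}$. By soundness $x$ is positive.

Suppose that $\theta=\max_d z(d)/x(d)$ is positive, and let $Q$ be the set of clusters attaining the maximum. Let $d\in Q$. Since $N_1$ and $N_2$ both enable $d$ or both do not, $d$ has a place $p$ with $N_1(p)\le N_2(p)$. By \eqref{eq:flow},
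\[ \theta x(d)=z(d)\le\sum_{t\in\pre{p}}\frac{z([t])}{\deg[t]}\le\theta\sum_{t\in\pre{p}}\frac{x([t])}{\deg[t]}=\theta\bigl(x(d)-M_0(p)\bigr). \]
So $M_0(p)=0$, and $[t]\in Q$ for all $t\in\pre{p}$. Thus every cluster of $Q$ has an initially empty place that only clusters of $Q$ can mark. No cluster of $Q$ can ever fire, contradicting soundness. Hence $z\le0$, and by symmetry $z=0$. Now \eqref{eq:flow} gives $M_1=M_2$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:once}]
No cycle of the net lies within the deterministic clusters. Otherwise some run puts a token on the cycle, and every transition that takes a token from the cycle puts one back, so the run cannot be completed.

We can therefore sort the given sequence in a topological order of the deterministic clusters. The sorted sequence can still be fired, since for each place all productions now precede all consumptions and the final number of tokens is nonnegative. If a transition occurs twice, then just before its first occurrence in the sorted sequence its input places hold at least two tokens. This contradicts safety. \qed
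\end{proof}

\begin{proof}[of Theorem~\ref{thm:upper}]
Let the net be sound. By Proposition~\ref{prop:correct} it stays sound, and the rules preserve the equations $w(\pre{t})=w(t^\bullet)$. Processing a level $L$ changes only transitions of $L$ and removes only clusters of $L\cup D$. We show by induction that afterwards all remaining clusters of $L$ are deterministic.

By the induction hypothesis, every cluster outside $D\cup\{[o]\}$ belongs to $L$ or to a later level. A marking reached from $c\in L$ in one or more steps has weight $w(c)$ and does not mark $i$. Since weights are positive, we obtain:
\begin{itemize}
\item[$(\ast)$] If such a marking enables a cluster $d\notin D$, then $d\in L$ and the marking equals $d$.
\end{itemize}

In Phase~1 each shortcut replaces one transition by one transition. The shortcuts successively applied to a transition $t$ correspond to a firing sequence $t\,u_1u_2\cdots$ of the net at the start of the level, with all $u_j$ in clusters of $D$. By Lemma~\ref{lem:once} there are at most $|D|$ of them.

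After Phase~1, by $(\ast)$, every transition of $L$ is an exit or leads to a cluster of $L$. This remains true in Phases~2 and~3, which only copy postsets. By Lemma~\ref{lem:unique} the exits of a cluster have equal postsets. So after merging, a cluster has at most one exit and at most one transition to each cluster of $L$.

When Phase~2 shortcuts through $c_j$, this cluster has no transition to $c_1,\ldots,c_j$. So there are at most $s-j$ such shortcuts, each of degree at most $s-j+1$. When Phase~3 reaches $c_j$, the transitions from $c_j$ to $c_{j+1},\ldots,c_s$ have been replaced by exits too, so $c_j$ is deterministic. This completes the induction. After the last level, $[i]$ has a single transition, which is an exit. By soundness its postset is $\{o\}$ and the net has no other transition.

Each transition of $L$ causes at most $|D|$ shortcuts in Phase~1, each cluster of $L$ causes at most $s-1$ in Phases~2 and~3, and $|D|+s-1\le n-2$. A choice cluster satisfies $\deg c\le2(\deg c-1)$, so all levels together initially have at most $\min(|T|,2k-1)$ transitions. This gives the bound on shortcuts.

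The levels contain at most $h$ clusters, and each needs at most one iteration. Only Phase~2 has shortcuts of degree greater than one. It contributes at most $\sum_{j=1}^s(s-j)^2\le s^3/3$ to the sum in Lemma~\ref{lem:count}, and so all levels together contribute at most $h^3/3$.

On an arbitrary FC-CWF net, we answer ``unsound'' if there are no weights, a disjointness condition fails, a step does not yield a WF net, one of the bounds is about to be exceeded, or the final net is not completely reduced. None of this happens for a sound net. If none of it happens, the net is sound by Proposition~\ref{prop:correct}. Phase~1 does not increase the number of transitions and the other phases create no new postsets, so all intermediate nets have polynomial size. \qed
\end{proof}

\subsection{Proofs of Section \ref{sec:lower}}

\begin{proof}[of Lemma~\ref{lem:expanding}]
There are at most $(es/\ell)^{2\ell}$ products $A\times B$, and each is missed with probability $(1-\ell^2/s^2)^q$. \qed
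\end{proof}

We prepare the proof of Lemma~\ref{lem:cubic} with two further lemmas. Fix $G$ as in its statement. A set of vertices is \emph{connected} if it induces a connected subgraph of $G$, and \emph{large} if it is connected and has at least $a$ elements. For $Z\subseteq V$ with $|Z|\ge3a$, let $Z^\circ$ be the largest component of $G[Z]$. Then
\begin{equation}
\label{eq:giant}
|Z^\circ|>|Z|-a.
\end{equation}
Indeed, if all components had fewer than $a$ vertices, some union of components would have between $a$ and $2a$ vertices and no edge to the rest of $Z$. So $|Z^\circ|\ge a$, and then $|Z\setminus Z^\circ|<a$.

Fix a complete reduction of $\W_G$; \emph{time $\tau$} is the moment after step $\tau$. Every transition always has one input and one output place. For $u\in V$ let $\out_\tau(u)$ be the set of $v\in V$ with a transition $u\to v$ at time $\tau$. Once $u$ is removed, $\out_\tau(u)$ keeps its last value. This defines digraphs $G_\tau$ on $V$. In $G_0$ every edge of $G$ appears in both directions. The last digraph is acyclic, because all its arcs lead to places that were removed later. A step changes the successors of at most one vertex $u$, in one of two ways:
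\begin{itemize}
\item A \emph{shortcut $(u,v)$}, where $v\in\out_\tau(u)\setminus\{u\}$. Then
\[ \out_{\tau+1}(u)\supseteq(\out_\tau(u)\setminus\{v\})\cup\out_\tau(v). \]
\item An iteration at $u$, which can only delete the loop at $u$.
\end{itemize}
A \emph{path in $Y$} at time $\tau$ is a directed path of $G_\tau[Y]$, possibly without arcs. A time-dependent property of vertices is \emph{hereditary in $Y$} if no vertex of $Y$ loses it, and a shortcut $(u,v)$ with $u,v\in Y$ passes it from $v$ to $u$.

\begin{lemma}
\label{lem:path}
Let a property be hereditary in $Y$ during a time interval. If at the start of the interval $x$ has a path in $Y$ to a vertex with the property, then this holds throughout the interval.
\end{lemma}
\begin{proof}
Take a simple path. A step can destroy its arc $(u,v)$ only by being the shortcut $(u,v)$. If $v$ is the last vertex, then $u$ inherits the property. Otherwise $u$ obtains an arc to the vertex after $v$. \qed
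\end{proof}

We say that $u$ \emph{sees} $X$ at time $\tau$ if $\out_\tau(u)\cap X\neq\emptyset$. A large set $X$ is \emph{alive} as long as, at all times so far, each of its vertices has seen $X$; afterwards it is \emph{dead}. Every large set is alive at time $0$ and dead in the end. When $X$ dies, exactly one of its vertices does not see $X$, namely the vertex changed in that step. We call it the \emph{killer} of $X$. A vertex is \emph{heavy} if it sees all large sets that are alive.

\begin{lemma}
\label{lem:heavy}
Let $X$ be a large set.
\begin{itemize}
\item[(a)] While $X$ is alive, seeing $X$ is hereditary in $V$. Being heavy is always hereditary in $V$.
\item[(b)] When $X$ dies, its killer is heavy and all large subsets of $X$ are dead.
\item[(c)] If $X$ is dead and $Y\supseteq X$ is connected, then every vertex of $Y$ has a path in $Y$ to a heavy vertex.
\end{itemize}
\end{lemma}
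\begin{proof}
(a) A shortcut $(u,v)$ gives $u$ all successors of $v$. If $u$ thereby loses $v\in X$, it still sees $X$, because $v$ did. If $u\in X$ loses its loop, it still sees $X$ as long as $X$ is alive. The second claim follows because dead sets stay dead.

(b) Let $u$ be the killer, and let $X'$ be a large set that is still alive. The sets $X$ and $X'$ intersect or are joined by an edge. So at time $0$ there is a path in $X$ from $u$ to a vertex that sees $X'$. By (a) and Lemma~\ref{lem:path}, there is such a path when $X$ dies. As $u$ does not see $X$, this path has no arcs, and $u$ sees $X'$. In particular $X'\not\subseteq X$.

(c) We claim that, up to and including the time at which $X$ dies, there is some $r\in X$ to which all vertices of $Y$ have a path in $Y$. This holds at time $0$. Consider a step before which $X$ is alive. As in Lemma~\ref{lem:path}, all vertices keep a path to $r$ unless the step is a shortcut $(u,r)$. In that case let $r'\in X$ be a successor of $r$. After the step both $r$ and $u$ have an arc to $r'$, and a simple path to $r$ either survives or ended with the arc $(u,r)$. So $r'$ can replace $r$, proving the claim.

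When $X$ dies, the vertex $r$ given by the claim for $Y=X$ must be the killer. Combining this with the claim for $Y$, all vertices of $Y$ have a path in $Y$ to the killer, which is heavy. For later times use (a) and Lemma~\ref{lem:path}. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:cubic}]
Let $\tau_1$ be the first time at which a large set $K'$ with $|K'|\ge13a$ dies, and let $\tau_0=\tau_1-1$. Let $\tau_2\ge\tau_1$ be the first time at which a large set $K$ with $|K|\ge18a$ dies. We proceed in four steps.

\smallskip\noindent
(1) \emph{Before time $\tau_2$, every heavy vertex $u$ has more than $a$ successors.}

Otherwise $(V\setminus\out_\tau(u))^\circ$ has more than $18a$ vertices by \eqref{eq:giant}. So it is alive, but $u$ does not see it.

\smallskip\noindent
(2) \emph{Let $Y$ be connected with $|Y|\ge13a$. Then $Y$ is alive at time $\tau_0$, and from time $\tau_0$ on every vertex of $Y$ has a path in $Y$ to a heavy vertex.}

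The first part holds by the choice of $\tau_1$. Let $u$ be the killer of $K'$. Since $|Y\cap K'|\ge6a$, the set $((Y\cap K')\setminus\{u\})^\circ$ is large. It is dead at time $\tau_1$ by Lemma~\ref{lem:heavy}(b). It does not contain $u$, so it is already dead at time $\tau_0$. Now apply Lemma~\ref{lem:heavy}(c).

\smallskip
For $j=1,\ldots,2a+1$ define $K_j=(K\setminus\{x_1,\ldots,x_{j-1}\})^\circ$ and let $x_j$ be the killer of $K_j$. By \eqref{eq:giant}, $|K_j|>15a$. So $K_j$ dies at a time in $[\tau_1,\tau_2]$, by the choice of $\tau_1$ and Lemma~\ref{lem:heavy}(b). Put $K^*=K_{2a+1}$, $X=\{x_1,\ldots,x_{2a}\}$ and $U=X\cup K^*$. The connected set $K^*$ meets every $K_j$ because of their sizes, and so it is contained in every $K_j$.

\smallskip\noindent
(3) \emph{At time $\tau_0$ there are $a$ vertex-disjoint paths in $U$ from $X$ to heavy vertices, each meeting $X$ only in its first vertex.}

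Let $Z\subseteq U$ with $|Z|<a$. The set $(U\setminus Z)^\circ$ misses fewer than $2a$ vertices of $U$. So it meets $X$ and has more than $13a$ vertices. By (2) it contains a path from $X$ to a heavy vertex. Thus $Z$ does not separate $X$ from the heavy vertices in $G_{\tau_0}[U]$, and Menger's theorem applies.

\smallskip
Let $A$ be the vertex set of one of these paths and $x_j$ its first vertex, so that $A\subseteq K_j$. Let $Y_A$ be the set of vertices $y$ such that one of the steps $\tau_1,\ldots,\tau_2$ is a shortcut $(z,y)$ with $z\in A$ and with $y$ heavy just before the step.

\smallskip\noindent
(4) \emph{We have $|A|+|Y_A|>a$.}

Suppose not. Then $B=(K^*\setminus(A\cup Y_A))^\circ$ has more than $13a$ vertices. By (2), $B$ is alive at time $\tau_0$, so at that time the last vertex of the path sees $B$. Also by (2), from time $\tau_0$ on every vertex of $B$ that is not heavy sees $B$.

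We claim that seeing $B$ is hereditary in $A$ during $[\tau_0,\tau_2]$. It is clearly passed on by shortcuts. Since $A\cap B=\emptyset$, a vertex $z\in A$ can lose a successor $y\in B$ only by the shortcut $(z,y)$. As $y\notin Y_A$, the vertex $y$ is not heavy just before this step. So $y$ sees $B$, and $z$ still sees $B$ afterwards. This proves the claim.

By Lemma~\ref{lem:path}, throughout $[\tau_0,\tau_2]$ the vertex $x_j$ has a path in $A$ to a vertex that sees $B$. Hence $x_j$ sees $A\cup B\subseteq K_j$ throughout this interval. But $x_j$ kills $K_j$ during the interval, a contradiction.

\smallskip
The $a$ paths are disjoint. So they account for different shortcuts, and by (4) the number of these is at least $\sum_A|Y_A|\ge a^2-20a$. By (1) each has degree greater than $a$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:merges}]
The upper bound is Theorem~\ref{thm:upper}. Lemma~\ref{lem:count} gives $\Me(n,k)\ge k-1$, which also settles the case of bounded $h$.

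Apply Lemma~\ref{lem:expanding} with $s=20a$, $\ell=a$ and $q=4000a$. The failure probability is at most $(20e)^{2a}e^{-10a}<1$. Forgetting directions, dropping loops and adding a spanning path, we get a graph $G$ as in Lemma~\ref{lem:cubic} with $\Oh(a)$ edges. For large $h$, choose $a=\Theta(h)$ such that the parameters of $\W_G$ are at most $n$ and $k$. To reach exactly $n$ and $k$, replace $i\to v_0$ by a chain and add parallel copies of $v_0\to o$. No transition ever leads from $V$ to the chain, so the proof of Lemma~\ref{lem:cubic} is unaffected. At most $20a$ of the shortcuts it provides are removing. By Lemma~\ref{lem:count} there are at least $a(a^2-40a)=\Omega(h^3)$ merges and iterations.

Now let $G$ be the complete graph on $s=n-2$ vertices, and define $G_\tau$ as above. Each of the $s(s-1)(s-2)/3$ directed triangles of $G_0$ eventually loses an arc. Charge it to the first step in which this happens. That step is a shortcut $(u,v)$, and the third vertex is a successor of $v$. So a shortcut of degree $d$ is charged at most $\min(d,s)$ times. Only the first loss of each arc is charged, so at most $s^2$ shortcuts are charged, and at most $s$ of them are removing. The sum in Lemma~\ref{lem:count} is therefore at least $s(s-1)(s-2)/3-2s^2$. \qed
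\end{proof}

\begin{proof}[of Theorem~\ref{thm:exact}]
Let $y=2n/\Delta$. Since $1\le\Delta\le n$, we have $y\ge2$ and $\delta\le\lceil\Delta\rceil\le n$. We use the estimate $\sum_{j\le\rho}\binom nj\le(en/\rho)^\rho$, valid for real $0<\rho\le n$.

\smallskip\noindent
\emph{Lower bound.} Every complete reduction has at least $n-2$ shortcuts. This suffices if $n\le4$ or $\kappa\le16$, so assume otherwise. Let $r=n-3$ and $\rho=\Delta/(8\log y)$. Since $en/\rho=4ey\log y\le y^8$, a Hamming ball of radius $\rho$ in $\{0,1\}^r$ has at most $2^\Delta$ elements. As $2^{r-\Delta}=\kappa/8$, the greedy (Gilbert--Varshamov) construction gives a family $\mathcal F$ of $\lceil\kappa/8\rceil$ subsets of $\{1,\ldots,r\}$ that includes the full set and has pairwise distances at least $d=\lfloor\rho\rfloor+1\ge\delta/8$.

Take places $i,o,p_1,\ldots,p_r,q_1,\ldots,q_r$, transitions $p_j\to q_j$ for all $j$, a transition $\{q_1,\ldots,q_r\}\to o$, and for each $X\in\mathcal F$ a transition
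\[ t_X\colon\ i\to\{p_j\mid j\in X\}\cup\{q_j\mid j\notin X\}. \]
Add parallel copies until $\deg[i]=k$. This net is sound and free choice, with parameters $n$ and $k$.

Since $r\ge2$, rules only ever apply to transitions of $[i]$. A shortcut turns a transition of the form $t_X$ into $t_{X\setminus\{j\}}$ for some $j\in X$, or $t_\emptyset$ into a transition to $o$. Merges leave one copy, so every set $X$ for which $t_X$ ever occurs needs a shortcut of its own. For $X\in\mathcal F$, such sets occur at each distance $0,\ldots,|X|$ from $X$. Those at distance less than $d/2$ are different for different $X$, and all but at most one $X\in\mathcal F$ satisfy $|X|\ge d/2$. So there are at least $(|\mathcal F|-1)d/2=\Omega(\kappa\delta)$ shortcuts.

\smallskip\noindent
\emph{Upper bound.} If $n<4000$, first merge exhaustively. By Lemma~\ref{lem:unique} at most $n2^n$ transitions remain, and Algorithm~\ref{alg:main} needs $\Oh(1)$ shortcuts. Let $n\ge4000$. If $\Delta>n/4000$, then $\kappa=k$ and $\delta=\Omega(n)$, and Theorem~\ref{thm:upper} suffices. So assume $\Delta\le n/4000$, that is, $y\ge8000$.

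Let $b=\lfloor n/10\rfloor$ and $\rho_1=\lfloor b/4\rfloor$. In each level $L$, insert rounds $\rho=0,\ldots,\rho_1$ before Phase~1. Round $\rho$ repeats the following as long as possible: find two transitions of one cluster of $L$ that get equal postsets when each is shortcut through at most $\rho$ of the clusters of $D$ it unconditionally enables, perform these shortcuts, and merge the results. Exhaustive search takes polynomial time, since $2^n\le k^2$. The new shortcuts have degree one, so the bound on merges and iterations is unchanged.

Let $m_\rho$ be the number of transitions of a level after its round $\rho$, summed over all levels. We claim that
\begin{equation}
\label{eq:packing}
m_\rho\le 2^n\Big/\binom b\rho+n2^{n/2}.
\end{equation}
After any round, the transitions of a cluster have different postsets. By Lemma~\ref{lem:unique}, at most $n\sum_{j\le b}\binom nj\le n2^{n/2}$ transitions in total unconditionally enable at most $b$ clusters. Consider any other transition of a cluster $c\in L$. By $(\ast)$, all clusters it unconditionally enables lie in $D$. Shortcutting it through $\rho$ of them would give a postset that enables the others and, by Lemma~\ref{lem:once}, none of these $\rho$. In this way we get at least $\binom b\rho$ different markings reachable from $c$, and by $(\ast)$ they enable only clusters of $D$. Since round $\rho$ has ended, different transitions of $c$ give disjoint sets of markings. By Lemma~\ref{lem:unique} there are at most $2^{|D|}$ such markings. List the clusters of all levels in the order in which they are processed. For the $j$-th from the end we have $|D|\le n-j$, so the numbers $2^{|D|}$ sum to at most $2^n$. This proves \eqref{eq:packing}.

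In particular $m_0\le\min(2k,2^{n+1})\le4\kappa$. Let $\rho_0=2\delta$. Then $\rho_0\le4\Delta\le n/1000$, so $\rho_1-\rho_0\ge n/50$. Using $b\ge n/11$ and $y\ge88^2$, we get
\[ \binom b{\rho_0}\ge(b/\rho_0)^{\rho_0}\ge(y/88)^{2\delta}\ge y^\delta\ge2^\Delta. \]
Moreover $\binom b{\rho+1}\ge3\binom b\rho$ for $\rho<\rho_1$. Hence $m_\rho\le3^{\rho_0-\rho}\kappa+n2^{n/2}$ for $\rho_0\le\rho\le\rho_1$.

A merge in round $\rho$ costs at most $2\rho$ shortcuts, and Phases~1 to~3 cost at most $n$ shortcuts per remaining transition. The total is at most
\[ 2\rho_0m_0+\sum_{\rho=\rho_0}^{\rho_1-1}2(\rho+1)m_\rho+nm_{\rho_1}=\Oh(\kappa\delta+n^32^{n/2})=\Oh(\kappa\delta). \]

The formula for all rule applications now follows with Theorem~\ref{thm:merges}. If $k\le2^{(1-\varepsilon)n}$, then $\kappa=\Theta(k)$ and $\Delta\ge\varepsilon n$, so $\delta=\Theta(n)$. \qed
\end{proof}

\subsection{Proof of Section \ref{sec:beyond}}

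\begin{proof}[of Theorem~\ref{thm:subcubic}]
Run Algorithm~\ref{alg:main} on the underlying net. Over all levels, Phase~1 and the merges that follow it take $\Oh(nk)$ instructions.

At that point a level is a digraph on its clusters $1,\ldots,s$, with at most one exit at each vertex. Let $m$ be its number of transitions, so $s\le m\le2k$. By Lemma~\ref{lem:unique}, all exits reachable from a vertex $v$ have the same postset. Let $S_v$ be the union, over all walks from $v$ followed by an exit, of the composition of their transformers. Each step of Phases~2 and~3 preserves $S_v$ for the remaining vertices, so $S_v$ is the final transformer of $v$. It therefore suffices to compute all $S_v$ in another way. We describe the computation on sets of walks. Mapping a set of walks to the union of their transformers respects union, composition and star, and empty sets can be omitted from the program.

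Let $\ell=\lceil s\sqrt{(\log n)/m}\rceil$. If $\ell>s$, let $E=\emptyset$. Otherwise let $E$ consist of $\lceil4(s^2/\ell)\ln(en)\rceil$ random pairs of vertices. By Lemma~\ref{lem:expanding}, $E$ fails to be $\ell$-expanding with probability at most $(en)^{-2}$. So with probability at least $1-1/n$ it is $\ell$-expanding for every level, which we now assume.

We use $s\times s$ matrices whose entry $[u,v]$ is always a set of walks from $u$ to $v$. Let $A$ be the matrix of the arcs and $I$ the diagonal matrix of the empty walks. A \emph{$j$-walk} is a walk all of whose vertices, including its ends, are at most $j$. We maintain a diagonal matrix $\Lambda\supseteq I$ and a matrix $R$ that is empty outside $E$. After stage $j$ they satisfy the following invariant:
\begin{itemize}
\item $\Lambda[v,v]$ contains all $j$-walks from $v$ to $v$, for every vertex $v$;
\item $R[u,v]$ contains all $j$-walks from $u$ to $v$, for every $(u,v)\in E$.
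\end{itemize}
For $j=0$ take $\Lambda=I$ and $R$ empty. Define, without computing them,
\[ Q=\Lambda\,(I\cup A\Lambda)^{\ell-1},\qquad N=Q\,(I\cup R)\,Q. \]
A row or column vector can be multiplied by $N$, factor by factor, with $\Oh(\ell m+|E|)$ instructions.

We claim that after stage $j$ the matrix $N$ contains all $j$-walks. By repeatedly cutting after the last visit to the current vertex, write a $j$-walk as $\gamma_0e_1\gamma_1\cdots e_p\gamma_p$, where $e_1,\ldots,e_p$ are arcs and $\gamma_0,\ldots,\gamma_p$ are closed $j$-walks at pairwise different vertices $v_0,\ldots,v_p$. The matrix $Q$ contains every walk of this form with $p\le\ell-1$. So if $p\le2\ell-2$, the walk is in $QQ$. Otherwise the first $\ell$ and the last $\ell$ of the vertices $v_0,\ldots,v_p$ form disjoint sets, and $E$ contains a pair $(v_f,v_g)$ with $f\le\ell-1<p-\ell+1\le g$. The part of the walk up to $v_f$ is in $Q$, the part from $v_f$ to $v_g$ is in $R$, and the rest is in $Q$. This proves the claim.

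Stage $j$ uses the matrix $N$ of stage $j-1$. Compute column $j$ of $I\cup NA$ and call it $x$. Compute row $j$ of $I\cup AN$ and call it $y$. Let $z=((Ax)[j])^*$. Cut a $j$-walk from $u$ to $v$ that visits $j$ at all its visits to $j$. By the claim, the first piece is in $x[u]$, each middle piece is in $(Ax)[j]$, and the last piece is in $y[v]$. So the invariant is restored by adding $x[v]\,z\,y[v]$ to $\Lambda[v,v]$ for all $v$, and $x[u]\,z\,y[v]$ to $R[u,v]$ for all $(u,v)\in E$.

After stage $s$, the entry $N[u,v]$ is exactly the set of all walks from $u$ to $v$. Multiplying $N$ by the vector of the exits gives all $S_v$. The level takes
\[ \Oh\bigl(s(\ell m+|E|)\bigr)=\Oh\bigl(sm+s^2\sqrt{m\log n}\bigr) \]
instructions. The sizes $s$ of the levels sum to at most $h$, and $m\le2k$, so the whole program has length $\Oh(nk+h^2\sqrt{k\log n})$. \qed
\end{proof}

\end{document}
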